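\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Eh}{\mathcal{E}h_{10}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Short proofs for pairs of positive multi-twists:\\
freeness and Lehmer's number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leininger showed that two positive multi-twists generate a free group of rank
two unless every component of their configuration graph is a Dynkin diagram of
type $ADE$. We give a short proof which works directly with curves. In the
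Dynkin case the product of the multi-twists permutes a finite set of
$1$--manifolds indexed by the positive roots. In every other case, weighted
intersection numbers play ping-pong. The same estimate, with a few lines of
matrix algebra, gives Leininger's theorem that Lehmer's number is the least
dilatation in these groups, including the case of equality.
\end{abstract}

\section{Introduction}

Let $A=a_1\cup\dots\cup a_n$ and $B=b_1\cup\dots\cup b_m$ be essential closed
$1$--manifolds on a connected oriented surface $S$ of finite type. Parallel
components are allowed. The \emph{positive multi-twists}
$T_A=T_{a_1}\cdots T_{a_n}$ and $T_B=T_{b_1}\cdots T_{b_m}$ generate a subgroup
\[
G=\langle T_A,T_B\rangle<\Mod(S)
\]
of the mapping class group. The \emph{configuration graph} $\cG(A\cup B)$ is
the bipartite graph on the curves $a_i,b_j$ with $i(a_i,b_j)$ edges between
$a_i$ and $b_j$. We write $\mu$ for the spectral radius of its adjacency
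matrix. In \cite{Le}, Leininger used this graph to decide when $G$ is free and
to find the least dilatation occurring in any such group. Our purpose is to
give simpler proofs of these two theorems.

\subsection{Freeness}

Let $Y(p,q,r)$ be the tree made of three paths, with $p$, $q$ and $r$ edges,
joined at one end. The \emph{recessive} graphs are the paths $\mathcal A_c$
($c\ge1$), the trees $\mathcal D_c=Y(1,1,c-3)$ ($c\geq 4$), and the trees
$\mathcal E_c=Y(1,2,c-4)$ ($c=6,7,8$). All other connected graphs are
\emph{dominant}.

\medskip\noindent\textbf{Theorem \ref{free}} (Leininger)\textbf{.}
\textsl{The group $G$ is free of rank two exactly when some component of
$\cG(A\cup B)$ is dominant.}\medskip

The condition is equivalent to $\mu\ge2$, and in this form the criterion was
stated without proof by Thurston \cite{T}. The proof in \cite{Le} first
reduces to the case where $A\cup B$ fills $S$, by passing to a subsurface,
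capping its boundary and controlling the resulting kernels. It then builds
Thurston's flat structure and studies the Fuchsian group of derivatives, whose
discreteness comes from Teichm\"uller theory.

None of these steps occurs below. For $\mu\ge2$ we run the ping-pong argument
of Hamidi-Tehrani \cite[Section 3]{H}. He weights all components of $A$ alike,
and all components of $B$ alike, and obtains sufficient conditions for
freeness. With the Perron--Frobenius weights from Thurston's construction, his
computation becomes sharp.

For $\mu<2$ we attach a $1$--manifold to each positive root, by taking parallel
copies of the curves and resolving the crossings. The multi-twists act on these
as products of reflections act on roots, so $T_AT_B$ permutes a finite set
containing every $a_i$ and $b_j$. A power of $T_AT_B$ is therefore central.
This conclusion can also be drawn from the theorem of Brieskorn and Saito on
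centers of Artin groups \cite{BS}, or from case-by-case models of the $ADE$
monodromies (see Misev \cite[Section 3]{Mi1}). The argument here needs only a
computation in an annulus and the positivity of a quadratic form.

\subsection{Lehmer's number}

\emph{Lehmer's number} $\lambda_L=1.17628\ldots$ is the largest real root of
\[
\Lambda(x)=x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1 .
\]
Put $\Eh=Y(1,2,6)$. Plumbing ten annuli according to this tree and adding a
disk gives a closed surface of genus $5$, on which the cores form a pair
$A_L,B_L$ (Lemma \ref{unique}).

\medskip\noindent\textbf{Theorem \ref{lehmer}} (Leininger)\textbf{.}
\textsl{Every pseudo-Anosov $\phi\in G$ has dilatation
$\lambda(\phi)\ge\lambda_L$. An element $\phi\in G$ is pseudo-Anosov with
dilatation $\lambda_L$ if and only if $S$ has genus $5$ and at most one marked
point, a homeomorphism carries $\{A,B\}$ to $\{A_L,B_L\}$, and $\phi$ is
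conjugate to $T_AT_B$ or its inverse.}\medskip

For this theorem we do use Thurston's construction, as \cite{Le} does. The
proof there goes on to identify the quotient hyperbolic orbifolds. It then
quotes a bound of Beardon for non-simple geodesics, and the classification of
graphs with spectral radius at most $\sqrt{2+\sqrt5}$ \cite{CDG,BN}. We replace
the hyperbolic geometry by the ping-pong estimate when $\mu>2$, and by one
conjugation of a $2\times2$ matrix when $\mu\le2$. We replace the
classification by a Rayleigh quotient estimate.

\medskip\noindent\textbf{Remarks}

(1) Several of the tools are old. Resolving crossings is the multiplication of
curve systems studied by Luo \cite{Lu}, and goes back to Dehn. Lemma
\ref{roots} is the usual positivity property of simple reflections, and its
role is modeled on the proof of Gabriel's theorem by Bernstein, Gelfand and
Ponomarev \cite{BGP}. For plumbings along trees our quadratic form is the
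Seifert form, which Misev \cite{Mi2} uses to study Hopf bands up to homology.
Proposition \ref{small} combines a case of Shimizu's lemma \cite{Sh} with
Gauss's reduction of binary quadratic forms. What we need from these sources is
proved below.

(2) Beyond basic surface topology, we quote three textbook results: the
Perron--Frobenius theorem, the intersection inequality of Lemma \ref{flp}, and,
for Theorem \ref{lehmer} only, Thurston's construction. We do not revisit the
results of \cite{Le} on Teichm\"uller curves, billiards and Coxeter groups.

\medskip
Sections \ref{curves} and \ref{graphs} collect the facts about curves and
graphs. Theorem \ref{free} is proved in Section \ref{freesection} and Theorem
\ref{lehmer} in Section \ref{dilsection}. A reader interested only in freeness
can skip Section \ref{ehsection}.

\section{Curves and multi-twists}\label{curves}

Our general reference is Farb and Margalit \cite{FM}. Until Section
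\ref{dilsection}, the surface may have both boundary and marked points, and
$A\cup B$ need not fill or be connected. We place $A$ and $B$ in minimal
position and let $N$ be the $n\times m$ matrix with entries
$N_{ij}=i(a_i,b_j)$. Positive twists turn right. Inequalities between vectors
are meant entry by entry.

\subsection{Intersection numbers}

The following standard consequence of the bigon criterion is one half of
\cite[Proposition 3.4]{FM}; see also \cite[Expos\'e 4]{FLP} and
\cite[Lemma 2.2]{H}.

\begin{lemma}\label{flp}
For simple closed curves $z,w$ and $k\in\Z$,
\[
i(T_A^kz,w)\ \ge\ |k|\sum_{i=1}^n i(z,a_i)\,i(a_i,w)\ -\ i(z,w).
\]
\end{lemma}

\subsection{Resolving crossings}

Let $x\in\Z_{\ge0}^n$ and $y\in\Z_{\ge0}^m$. Draw $x_i$ parallel copies of each
$a_i$ and $y_j$ parallel copies of each $b_j$. Resolve every crossing so that a
traveler arriving along a $B$--strand, from either side, turns right onto the
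$A$--strand. Let $R(x,y)$ be the isotopy class of the resulting embedded
$1$--manifold. Define $L(x,y)$ in the same way with left turns. If $x=0$ or
$y=0$ there are no crossings, and $L(x,y)=R(x,y)$.

\begin{lemma}\label{resolve}
If $x\le Ny$, then $T_A\,L(x,y)=R(Ny-x,\,y)$. If $y\le N^tx$, then
$T_B\,R(x,y)=L(x,\,N^tx-y)$.
\end{lemma}

\begin{proof}
Choose disjoint annuli about the $a_i$ which contain the parallel copies and
support $T_A$. Outside them, the two sides of the first formula agree. The
$B$--strands cross the $i$th annulus in $p=(Ny)_i$ arcs. If $p=0$, then $x_i=0$
and both sides miss the annulus. Otherwise identify the oriented annulus with
$(\R/p\Z)\times[0,1]$, so that the arcs are $\{k\}\times[0,1]$ for $k\in\Z/p\Z$.

Resolving with one copy of the core makes each upward arc step sideways to the
position of its neighbor and then continue upward. The step is $+1$ for right
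turns and $-1$ for left turns. So, in the universal cover, the arcs of $L(x,y)$
run from $(k,0)$ to $(k-x_i,1)$. The twist $(t,s)\mapsto(t+ps,s)$ takes them to
arcs from $(k,0)$ to $(k+p-x_i,1)$. Up to isotopy fixing the boundary, these
are the arcs of $R(Ny-x,y)$.

At a crossing where $B$--strands turn right, $A$--strands turn left. Exchanging
$A$ and $B$ therefore exchanges $L$ and $R$, which gives the second formula.
\end{proof}

\section{Matrices and graphs}\label{graphs}

\subsection{The spectral radius}

Write $\mu(\cG)$ for the spectral radius of the adjacency matrix of a finite
graph $\cG$. It is the maximum of the spectral radii of the components. For
connected $\cG$, the Perron--Frobenius theorem says that a non-negative
eigenvector is positive and has eigenvalue $\mu(\cG)$, and that proper
subgraphs have strictly smaller spectral radius.

The adjacency matrix of $\cG(A\cup B)$ is
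$\left(\begin{smallmatrix}0&N\\N^t&0\end{smallmatrix}\right)$. Hence $\mu$ is
the operator norm of $N$, the maximum of $u^tNv$ over unit vectors $u,v$.
Taking absolute values of entries, we can choose a maximizing pair with
$u,v\ge0$. We fix such a pair. By maximality,
\begin{equation}\label{pf}
Nv=\mu u,\qquad N^tu=\mu v .
\end{equation}

\subsection{Critical graphs}

The \emph{critical} graphs are those in the table. Here $Q(k)$, for $k\ge1$, is
a path on $k$ vertices with two leaves attached at each end, so that $Q(1)$ is
a star with four leaves. For the last three trees, the weight of the center is
followed by the weights along each arm.
\[
\begin{array}{lll}
\text{graph}&\text{weights }\delta&|\delta|^2\\ \hline
\text{cycle of length }2c,\ c\ge1&\text{all }1&2c\\
Q(k)&2\text{ on the path, }1\text{ on the leaves}&4k+4\\
Y(2,2,2)&3;\ \ 2,1;\ \ 2,1;\ \ 2,1&24\\
Y(1,3,3)&4;\ \ 2;\ \ 3,2,1;\ \ 3,2,1&48\\
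Y(1,2,5)&6;\ \ 3;\ \ 4,2;\ \ 5,4,3,2,1&120
\end{array}
\]
Each $\delta$ is a positive eigenvector with eigenvalue $2$, so critical graphs
have spectral radius $2$. We recall the proof of the following classical fact.

\begin{lemma}[Smith \cite{Sm}]\label{smith}
A recessive graph has spectral radius less than $2$. A dominant bipartite graph
contains a critical graph, and so has spectral radius at least $2$.
\end{lemma}

\begin{proof}
Each recessive graph is a proper subgraph of $Y(1,2,5)$ or of some $Q(k)$.
Conversely, take a connected bipartite graph with no critical subgraph. Having
no cycle and no $Q(k)$, it is a path or a tree $Y(p,q,r)$ with $p\le q\le r$.
The last three rows of the table give in turn $p=1$, $q\le2$, and $r\le4$ if
$q=2$. So the graph is recessive.
\end{proof}

\subsection{The graph $\Eh$}\label{ehsection}

Let $P_k$ be the characteristic polynomial of the path on $k$ vertices.
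Expanding at the tip of the shortest arm, we find that the characteristic
polynomial of $\Eh$ is
\begin{equation}\label{charpoly}
P(t)=tP_9-P_2P_6=t^{10}-9t^8+27t^6-31t^4+12t^2-1 .
\end{equation}
Since $r^{10}P(r+r^{-1})=\Lambda(r^2)$, the spectral radius of $\Eh$ is
\[
\mu_L=\lambda_L^{1/2}+\lambda_L^{-1/2}=2.0065\ldots
\]
The next statement is known from \cite{CDG,BN}; compare McMullen \cite{Mc}. It
has a direct proof.

\begin{lemma}\label{eh}
If $\cG$ is connected and bipartite and $\mu(\cG)>2$, then
$\mu(\cG)\ge\mu_L$, with equality only for $\cG=\Eh$.
\end{lemma}

\begin{proof}
If $\cG$ contains $\Eh$, this follows from Perron--Frobenius. We assume that it
does not, and show that $\mu(\cG)>2.01$.

Choose a critical subgraph $\cH$ with as few vertices as possible. As
$\cG\ne\cH$, some edge $e$ outside $\cH$ has an end $p$ in $\cH$. Suppose that
its other end $w$ also lies in $\cH$. If $\cH$ is the cycle of length $2$, we
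have a triple edge and $\mu(\cG)\ge3$. Otherwise $\cH\cup e$ contains a cycle
with fewer vertices than $\cH$, which is impossible.

So let $w\notin\cH$, and put $s=\delta_p/|\delta|$. The vector
$\delta/|\delta|$ and the basis vector at $w$ are orthonormal. On their span,
the adjacency form of $\cH\cup e$ has matrix
$\left(\begin{smallmatrix}2&s\\s&0\end{smallmatrix}\right)$. Hence
$\mu(\cG)\ge1+\sqrt{1+s^2}$, which exceeds $2.01$ provided $s^2\ge1/48$. This
bound is clear for $Y(2,2,2)$ and $Y(1,3,3)$. It also holds in the other cases.
\begin{itemize}
\item If $\cH$ is a cycle, then $|\delta|^2\le8$, since a longer cycle together
with $e$ contains $\Eh$.
\item If $\cH=Q(k)$, then $k\le5$ and $|\delta|^2\le24$. Indeed, for $k\ge6$
the graph $\cH\cup e$ contains $\Eh$ if $p$ is a leaf, and a smaller $Q(k')$ if
it is not.
\item If $\cH=Y(1,2,5)$, then $\delta_p\ge2$, since attaching $e$ at the vertex
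of weight $1$ gives $\Eh$. So $s^2\ge 4/120$.\qedhere
\end{itemize}
\end{proof}

\section{Ping-pong and roots}\label{freesection}

In this section we prove the freeness criterion.

\begin{theorem}[Leininger]\label{free}
The group $G$ is free of rank two exactly when some component of $\cG(A\cup B)$
is dominant.
\end{theorem}

By Lemma \ref{smith}, there is a dominant component if and only if $\mu\ge2$.
The theorem therefore follows from Propositions \ref{isfree} and
\ref{notfree}.

\subsection{The case $\mu\ge2$}\label{pingsection}

Write $\mu=r+r^{-1}$ with $r\ge1$. For an isotopy class $z$ of simple closed
curves, put
\[
\alpha(z)=\sum_i u_i\,i(z,a_i),\qquad \beta(z)=\sum_j v_j\,i(z,b_j),
\]
and consider the sets
\[
X_A=\{z:\alpha(z)>r\beta(z)\},\qquad X_B=\{z:\beta(z)>r\alpha(z)\}.
\]
They are disjoint because $r\ge1$. The set $X_A$ is nonempty: it contains every
$b_j$ with $v_j>0$, as $\alpha(b_j)=\mu v_j$ and $\beta(b_j)=0$.

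\begin{lemma}\label{ping}
Let $k\ne0$. If $z\in X_A$, then $\beta(T_A^kz)>r\alpha(z)$ and
$T_A^kz\in X_B$. If $z\in X_B$, then $\alpha(T_B^kz)>r\beta(z)$ and
$T_B^kz\in X_A$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{flp} with $w=b_j$, multiply by $v_j$ and sum over $j$. For
$z\in X_A$, equation \eqref{pf} gives
\[
\beta(T_A^kz)\ \ge\ \mu\,\alpha(z)-\beta(z)\ >\ (\mu-r^{-1})\,\alpha(z)
\ =\ r\,\alpha(z)\ =\ r\,\alpha(T_A^kz).
\]
The last step holds because $T_A$ fixes each $a_i$. The second statement is
symmetric.
\end{proof}

\begin{proposition}\label{isfree}
If $\mu\ge2$, then $T_A$ and $T_B$ generate $G$ freely.
\end{proposition}

\begin{proof}
After conjugation by a large power of $T_A$, a nontrivial reduced word begins
and ends with nonzero powers of $T_A$. By Lemma \ref{ping} it then sends $X_A$
into $X_B$, so it is not the identity.
\end{proof}

\subsection{The case $\mu<2$}

Now the quadratic form
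\[
q(x,y)=|x|^2+|y|^2-x^tNy\ \ge\ \bigl(1-\tfrac\mu2\bigr)\bigl(|x|^2+|y|^2\bigr)
\]
is positive definite. Hence the set of \emph{positive roots}
\[
\Phi=\{(x,y)\in\Z_{\ge0}^n\times\Z_{\ge0}^m: q(x,y)=1\}
\]
is finite. It contains the standard basis vectors.

\begin{lemma}\label{roots}
Let $(x,y)\in\Phi$. If $y\ne0$, then $(Ny-x,\,y)\in\Phi$. If $x\ne0$, then
$(x,\,N^tx-y)\in\Phi$.
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first statement. The expression
\[
q(x,y)=|y|^2+\sum_i x_i\bigl(x_i-(Ny)_i\bigr)
\]
is unchanged when $x$ is replaced by $Ny-x$, so we need only show that
$x\le Ny$. If $x_i>(Ny)_i$, the $i$th term of the sum is a positive integer.
Replacing $x_i$ by $0$ removes this term and leaves a nonzero vector with
$q\le0$, a contradiction.
\end{proof}

\begin{proposition}\label{notfree}
If $\mu<2$, then a positive power of $T_AT_B$ is central in $G$, and
$G\not\cong\F$.
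\end{proposition}

\begin{proof}
Let $(x,y)\in\Phi$. If $y\ne0$, then $T_AL(x,y)\in R(\Phi)$ by Lemmas
\ref{roots} and \ref{resolve}. If $y=0$ the same is true, since $T_A$ fixes
$L(x,0)=R(x,0)$. Arguing likewise for $T_B$, we obtain
\[
R(\Phi)\xrightarrow{\ T_B\ }L(\Phi)\xrightarrow{\ T_A\ }R(\Phi).
\]
So $T_AT_B$ permutes the finite set $R(\Phi)$, which contains all the $a_i$ and
$b_j$. Some positive power of $T_AT_B$ fixes each of these curves, and hence
commutes with $T_A$ and $T_B$.

The group $\F$ has trivial center and no torsion. So $G\cong\F$ would force
$T_AT_B=1$, making $G$ cyclic, which is absurd.
\end{proof}

\section{Dilatations}\label{dilsection}

From now on $S$ is closed, with finitely many marked points, as it is for the
corresponding theorem of \cite{Le}.

\begin{theorem}[Leininger]\label{lehmer}
Every pseudo-Anosov $\phi\in G$ has dilatation $\lambda(\phi)\ge\lambda_L$. An
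element $\phi\in G$ is pseudo-Anosov with dilatation $\lambda_L$ if and only if
$S$ has genus $5$ and at most one marked point, a homeomorphism carries
$\{A,B\}$ to $\{A_L,B_L\}$, and $\phi$ is conjugate to $T_AT_B$ or its inverse.
\end{theorem}

An essential curve disjoint from $A\cup B$ is fixed by $G$, whereas a
pseudo-Anosov class has no periodic essential curve. We may therefore assume
that $A\cup B$ \emph{fills}: its complementary regions are disks with at most
one marked point each. In particular $\cG(A\cup B)$ is connected and $u,v>0$.

\subsection{The flat structure}

We use Thurston's construction in the following form; see \cite{T} or
\cite[Section 14.1]{FM}.

\begin{theorem}[Thurston]\label{thurston}
The surface $S$ is tiled by Euclidean rectangles, one of width $v_j$ and height
$u_i$ for each point of $a_i\cap b_j$, with all cone points and marked points
at corners. The rectangles along $a_i$ form a horizontal cylinder of height
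$u_i$ and circumference $\mu u_i$. Those along $b_j$ form a vertical cylinder
of width $v_j$ and circumference $\mu v_j$. The elements of $G$ are represented
by affine homeomorphisms fixing the corners, and the derivative is a
homomorphism $D\colon G\to\mathrm{PSL}_2(\R)$ with
\[
DT_A=\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad
DT_B=\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.
\]
An element $\phi$ is pseudo-Anosov if and only if $|\tr D\phi|>2$, and then
$\lambda(\phi)+\lambda(\phi)^{-1}=|\tr D\phi|$.
\end{theorem}

\subsection{Dilatation bounds}

\begin{proposition}\label{large}
Suppose $\mu=r+r^{-1}$ with $r>1$. The least dilatation in $G$ is $r^2$, and it
is attained exactly by the conjugates of $(T_AT_B)^{\pm1}$.
\end{proposition}

\begin{proof}
Let $\phi\in G$ be pseudo-Anosov with dilatation $\lambda$. It is not conjugate
to a power of $T_A$ or $T_B$. So after conjugation it is a product of $s\ge1$
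factors of the form $T_B^lT_A^k$ with $kl\ne0$. For $z\in X_A$ and $t\geq1$,
Lemma \ref{ping} gives
\[
\alpha(\phi^tz)\ge r^{2st}\alpha(z)>0 .
\]
On the other hand, a curve $w$ meets each horizontal circle in the cylinder
about $a_i$ at least $i(w,a_i)$ times, so its flat length is at least
$\alpha(w)$. Hence $\alpha(\phi^tz)=O(\|D\phi^t\|)=O(\lambda^t)$, and
$\lambda\ge r^{2s}$. This exceeds $r^2$ unless $s=1$. Finally, for $kl\neq0$,
\[
|\tr D(T_B^lT_A^k)|=|kl\mu^2-2|\ \ge\ \mu^2-2=r^2+r^{-2}>2,
\]
with equality in the first inequality exactly when $k=l=\pm1$. These two
elements are conjugate to $(T_AT_B)^{\pm1}$.
\end{proof}

\begin{proposition}\label{small}
If $\mu\le2$, every pseudo-Anosov $\phi\in G$ has
$\lambda(\phi)\ge(1+\sqrt5)/2$.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(\phi)$ and
$D\phi=\pm\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Let
$\gamma$ be the core of a horizontal cylinder of least height $h$. If $c=0$,
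all the curves $\phi^t(\gamma)$ would be horizontal, hence isotopic to
components of $A$, and $\gamma$ would be periodic. So $\phi(\gamma)$ is a
non-horizontal closed geodesic, and it crosses some horizontal cylinder
completely. Its total vertical displacement $|c|\mu h$ is thus at least $h$.
This gives $|c|\ge1/\mu\ge1/2$, and the vertical cylinders give $|b|\ge1/2$ in
the same way.

Let $\varepsilon$ be the infimum of $\min(|b|,|c|)$ over all conjugates of
$\phi$ in $G$. Then $\varepsilon\ge1/2$. All these conjugates have the same
discriminant
\[
\Delta=(\lambda-\lambda^{-1})^2=(a-d)^2+4bc>0 .
\]
Choose one with an off-diagonal entry, say $c$, so close to $\varepsilon$ in
absolute value that $4|c|(|c|-\varepsilon)<\Delta$. Conjugating by $T_A^k$
preserves $c$ and adds $2k\mu c$ to $a-d$, so we can also arrange that
$|a-d|\le\mu|c|\le2|c|$. (If the chosen entry is $b$, use $T_B$ instead.) Now
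$bc<0$ would give $\Delta\le4c^2-4\varepsilon|c|<\Delta$. Therefore $bc>0$ and
$\Delta\ge4\varepsilon^2\ge1$. That is, $\lambda-\lambda^{-1}\ge1$.
\end{proof}

\subsection{The extremal configuration}

The uniqueness below rests on the same observation as in
\cite[Section 2.2]{Le}: three points on a circle have only one cyclic order, up
to reversal.

\begin{lemma}\label{unique}
A filling pair with graph $\Eh$ exists on $S$ if and only if $S$ has genus $5$
and at most one marked point. The unordered pair, denoted $\{A_L,B_L\}$, is
unique up to homeomorphism.
\end{lemma}

\begin{proof}
Name the pair so that the trivalent vertex belongs to $A$. Orient that curve so
that it meets the arms of lengths $1,2,6$ in this cyclic order. Since $\Eh$ is
a tree, there is a unique way to orient the other curves so that every crossing
of $A$ with $B$ is positive. Each of them carries at most two crossings, whose
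cyclic order involves no choice. This determines the $4$--valent graph
$A\cup B$ and the cyclic order of the edges at each vertex, and hence its
oriented regular neighborhood $F$. Plumbing annuli realizes these data.

The graph $A\cup B$ has $9$ vertices and $18$ edges, so $H_1(F)$ has rank $10$.
The ten curves have algebraic intersection matrix
$\left(\begin{smallmatrix}0&N\\-N^t&0\end{smallmatrix}\right)$, which is
nonsingular because $P(0)\ne0$ in \eqref{charpoly}. So $F$ has genus $5$ and
one boundary component. The pair fills exactly when $S\setminus F$ is a disk
with at most one marked point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lehmer}]
If $\mu\le2$, Proposition \ref{small} shows that all dilatations exceed
$\lambda_L$. If $\mu=r+r^{-1}$ with $r>1$, Lemma \ref{eh} gives
$r^2\ge\lambda_L$, with equality exactly when $\cG(A\cup B)=\Eh$. Proposition
\ref{large} and Lemma \ref{unique} now give both the bound and the case of
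equality.
\end{proof}

\end{document}
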